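\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{nthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\renewcommand{\L}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\jac}{\operatorname{jac}}

\title{Inverse mapping theorems and outer Lipschitz geometry\\ for subanalytic arc-analytic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the inverse mapping theorem of Campesato, Fukui, Kurdyka and Parusi\'nski from semialgebraic maps to subanalytic generically arc-analytic maps between real analytic germs. The maps are not assumed to be blow-analytic or onto.

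We then treat the outer metric, for which the motivic measure is not sufficient. A motivic integral over pairs of arcs decides whether an expanding map is a bi-Lipschitz homeomorphism with generically arc-analytic inverse. As an application, every expanding subanalytic arc-analytic self-map of an arbitrary real analytic germ is a bi-Lipschitz homeomorphism whose inverse is analytic on all arcs.
\end{abstract}

\tableofcontents

\section{Introduction}
In this paper we study when a one-sided metric bound forces an arc-analytic map between singular real analytic germs to be an isomorphism.

A map is arc-analytic if it sends analytic arcs to analytic arcs \cite{Kur88}. Fukui, Kurdyka and Paunescu \cite{FKP04} proved that a subanalytic bi-Lipschitz arc-analytic homeomorphism of $(\R^d,0)$ has an arc-analytic inverse. Fukui, Kurdyka and Parusi\'nski \cite{FKP10} showed that for semialgebraic maps it is enough to assume the inverse Lipschitz, and conjectured the same for blow-analytic maps. Campesato \cite{Cam16} treated semialgebraic self-homeomorphisms of singular algebraic sets under a lower bound on the Jacobian determinant.

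The closest earlier result is due to Campesato, Fukui, Kurdyka and Parusi\'nski \cite{CFKP}. They consider a semialgebraic generically arc-analytic homeomorphism $f$ between pure-dimensional real algebraic germs whose arc spaces have the same motivic measure $\mu$. If the Jacobian determinant of $f$ is bounded from below, then it is bounded from above and $f^{-1}$ is generically arc-analytic. If $f^{-1}$ is Lipschitz for the inner metric, then so is $f$.

We remove the algebraicity assumptions from this theorem and we extend it to the outer metric. We call $f$ \emph{expanding} if $|f(a)-f(b)|\ge c|a-b|$ for some $c>0$. An expanding homeomorphism between germs of equal measure need not be Lipschitz, see Remark \ref{rem:curves}. The invariant which takes the place of $\mu$ is
$$\mu_2(X,x)=\int_{\L(X,x)\times\L(X,x)}u^{-\ord_t(\gamma-\gamma')}\,\mathrm d\mu(\gamma)\,\mathrm d\mu(\gamma').$$
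Both invariants lie in $\Z[[u^{-1}]]$, which is ordered by the sign of the leading coefficient. Here is a short form of Theorems \ref{thm:IFT}, \ref{thm:inner} and \ref{thm:outer}.

\begin{nthm}
Let $f:(X,x)\to(Y,y)$ be an injective, continuous, subanalytic and generically arc-analytic map between real analytic germs of the same pure dimension.
\begin{enumerate}
\item If the Jacobian determinant of $f$ is bounded from below, then $\mu(X,x)\preceq\mu(Y,y)$. Equality holds if and only if this determinant is bounded from above and $f$ is a homeomorphism with generically arc-analytic inverse.
\item If $f$ is a homeomorphism with inner Lipschitz inverse, then $\mu(X,x)=\mu(Y,y)$ if and only if $f$ is inner bi-Lipschitz with generically arc-analytic inverse.
\item If $f$ is expanding, then $\mu_2(X,x)\preceq\mu_2(Y,y)$. Equality holds if and only if $f$ is an outer bi-Lipschitz homeomorphism with generically arc-analytic inverse.
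\end{enumerate}
\end{nthm}

This statement, like that of \cite{CFKP}, ignores parts of smaller dimension and arcs contained in the singular locus. For self-maps both restrictions disappear, see Theorem \ref{thm:self}.

\begin{nthm}
Let $(X,x)$ be any real analytic germ. Every expanding, continuous, subanalytic and arc-analytic map $(X,x)\to(X,x)$ is a bi-Lipschitz homeomorphism, and its inverse is arc-analytic.
\end{nthm}

To our knowledge, the outer statements are new even for semialgebraic maps. Both theorems fail without subanalyticity, and assertion 1 fails without injectivity, see Section \ref{sec:examples}. We make no claim about blow-analyticity of the inverse, and we do not treat maps definable in larger o-minimal structures.

The final comparison of motivic integrals follows \cite{CFKP}. Two difficulties come before it. First, the virtual Poincar\'e polynomial is needed for analytic sets, whose images under analytic maps need not be analytically constructible. This is dealt with in Section \ref{sec:motivic}.

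Second, the theorems of \cite{BM90,Par94} make a subanalytic arc-analytic map analytic only after local blowings-up, and the global smoothings of \cite{BP18} have several sheets in general. The examples of \cite{Ada26} show how badly subanalytic arc-symmetric sets can behave. In Section \ref{sec:diagram} we construct a resolution diagram with one sheet. The idea is to uniformize the graph along each valuation by functions which are algebraic over the derivatives of the map, since these derivatives are globally defined.

\section{Geometric framework}
Subanalytic means globally subanalytic; germs always have such representatives. Manifolds are real analytic, pure-dimensional and embedded in a Euclidean space. We write $\mathbf r$ for an analytic retraction of a neighborhood onto the manifold. A manifold germ $(M,E)$ is a germ along a compact set $E$ which is the zero set of an analytic function.

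An \emph{arc} is an analytic germ defined on $(\R,0)$. A property holds for \emph{generic arcs} of $X$ if there is a closed nowhere dense subanalytic set $\Sigma\subset X$ such that it holds whenever $\gamma(t)\notin\Sigma$ for small $t\ne0$. A map $f$ is \emph{generically arc-analytic} if $f\circ\gamma$ is analytic for generic arcs $\gamma$. In a chart of a manifold, $\gamma(t)+t^nv$ is generic for almost every vector $v$. Hence every jet is the jet of a generic arc.

\begin{lemma}\label{lem:open}
Let $h$ be continuous and subanalytic on a manifold germ $(M,E)$. If $h$ is analytic on the generic arcs centered on $E$, then it is arc-analytic near $E$.
\end{lemma}
\begin{proof}
Approximate an arc $\gamma$ centered on $E$ by generic ones. Since $h$ is H\"older, the two Puiseux expansions of $h\circ\gamma$ agree to any order with a common power series. So $h\circ\gamma$ is analytic. By \cite{KP05}, the set of points at which a bounded continuous subanalytic function is arc-analytic is open.
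\end{proof}

For an analytic map $\sigma$ on a $d$-dimensional manifold, $\J_\sigma$ denotes the ideal of $d\times d$ minors of its Jacobian matrix. We write $\ord\I$ for the order of an ideal $\I$ along an arc.

\begin{lemma}\label{lem:hensel}
Let $\sigma:M'\to M$ be an analytic map between $d$-manifolds, let $\J_\sigma$ have order $e$ along $\eta$, and let $n\ge2e$. If $\gamma\equiv\sigma\circ\eta\bmod t^{n+1}$, then $\gamma=\sigma\circ\eta'$ for an arc $\eta'\equiv\eta\bmod t^{n+1-e}$. If $\gamma$ depends analytically on parameters, then so does $\eta'$.
\end{lemma}
\begin{proof}
In charts, write $\gamma=\sigma\circ\eta+t^{n+1}v$ and $\eta'=\eta+t^{n+1-e}\xi$. The matrix $A=t^e(\mathrm d\sigma(\eta))^{-1}$ is analytic. The equation becomes $\xi+t^{n+1-2e}A\,Q(t,\xi)=Av$ with $Q$ analytic, and the implicit function theorem applies.
\end{proof}

We call $\sigma:(M',E')\to(M,E)$ \emph{generically one-to-one} if it is an analytic map between $d$-manifold germs, $E'=\sigma^{-1}(E)$, and $\sigma$ is injective on a dense open subanalytic set. Such a map has a proper representative. By the degree modulo $2$, its image is a union of components. A regular point of $\sigma$ is alone in its fiber, since otherwise an open set of values would have two preimages.

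\begin{lemma}\label{lem:odd}
Let $\sigma$ be generically one-to-one and onto. Let $\gamma$ be an arc such that $\gamma(t)$ is a regular value for small $t\ne0$. Then $\gamma(s^m)=\sigma(\eta(s))$ for some odd $m$ and some arc $\eta$.
\end{lemma}
\begin{proof}
By the Puiseux theorem, $\sigma^{-1}(\gamma(s^m))$, $s>0$, extends to an arc $\eta$ for some $m$. If $m$ is even, then $\eta(-s)=\eta(s)$ and $m$ can be halved.
\end{proof}

\begin{defn}
Let $(X,x)$ be a closed subanalytic germ of pure dimension $d\ge1$. A \emph{model} of $X$ is an analytic surjection $\rho:(M,E)\to(X,x)$ from a $d$-manifold germ such that $E=\rho^{-1}(x)$, $\rho$ is injective on a dense open subanalytic set, and generic arcs of $X$ lift to $M$. We call $X$ \emph{admissible} if it has a model.
\end{defn}

Pure-dimensional analytic germs are admissible, by resolution of singularities \cite{Hir64,BM97}. So are products of admissible germs, and images of unions of components of a model.

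\begin{lemma}\label{lem:product}
Let $M_1\to X$ and $\rho_Y:M_Y\to Y$ be models of dimension $d$. Let $g:(M_1,E_1)\to(Y,y)$ be analytic, of generic rank $d$ on each component. Then there is an analytic map $M\to M_1$ such that $M\to X$ is a model and $g$ lifts to an analytic map $M\to M_Y$.
\end{lemma}
\begin{proof}
The analytic space $M_1\times_YM_Y$ is proper over $M_1$, and isomorphic to it over the complement of a nowhere dense subanalytic set. Resolve it and keep the components which dominate a component of $M_1$. A generic arc of $M_1$ has a generic image in $Y$. It therefore lifts to the fiber product, and then to the resolution.
\end{proof}

\section{Real motivic integration}\label{sec:motivic}
\subsection{The virtual Poincar\'e polynomial of analytic sets}
A \emph{compact analytic set} is a compact subset of $\R^n$ which is the zero set of an analytic function on an open neighborhood. \emph{Constructible sets} are obtained from these by finite unions, intersections and differences. We regard $\R^m$ as a constructible subset of $(\mathbb P^1)^m$.

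The compact analytic subsets of a compact analytic set are the closed sets of a noetherian topology. The closure $T$ of a non-empty constructible set $A$ in this topology satisfies $\dim(T\setminus A)<\dim A$, see \cite{WB59}. By resolution of singularities, there are a compact manifold $W$ and an analytic map $W\to T$ which is bijective over the complement of a compact analytic set $Z$. Here $Z$ and its preimage have dimension less than $\dim T$.

We use subanalytic chains with coefficients in $\Z_2$. The following filtration is modelled on that of McCrory and Parusi\'nski \cite{MP11}. For $A$ constructible and $p\ge0$, let $F_pC_k(A)$ be spanned by the chains
$$g_*\{h_1>0,\ldots,h_p>0\},$$
where $W$ is a compact connected $k$-manifold, $g:W\to\R^n$ and $h_i:W\to\R$ are analytic, and $g^{-1}(A)$ is dense. We set $F_p=0$ for $p<0$.

\begin{lemma}\label{lem:chains}
\begin{enumerate}
\item $F_pC_k(A\sqcup B)=F_pC_k(A)\oplus F_pC_k(B)$.
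\item If an analytic map $\phi$ between compact analytic sets restricts to a bijection $A\to B$ of constructible sets, then $\phi_*:F_pC_k(A)\to F_pC_k(B)$ is bijective.
\item If $T$ is compact analytic, then $\partial F_pC_k(T)\subset F_{p-1}C_{k-1}(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A constructible subset of a connected manifold is nowhere dense or has a nowhere dense complement. This gives 1, and shows that the chains of $F_pC_k(A)$ are carried by $A$ up to a set of dimension less than $k$. So $\phi_*$ is injective. Given a generator for $B$, resolve the closure of $W\times_BA$. We get a map $W'\to W$ of degree one on which $g$ lifts, and we pull back the $h_i$. This proves 2.

For 3, we may assume after blowing up that $h_1\cdots h_p$ has simple normal crossings. Let $D$ be a component of its divisor and let $m_i$ be the order of $h_i$ along $D$. If all $m_i$ are even, then $D$ does not contribute to the boundary. Otherwise let $m_1$ be odd. Replacing $h_i$ by $h_1h_i$ if necessary, we make $m_2,\ldots,m_p$ even. Let $\varrho$ be a sum of squares of generators of the ideal of $D$. The contribution of $D$ is its subset defined by $h_i/\varrho^{m_i/2}>0$ for $i\ge2$.
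\end{proof}

For $q\ge0$, we denote by $\W_q(T)$ the complex whose term of degree $k$ is $F_{k-q}C_k(T)$.

\begin{lemma}\label{lem:pure}
If $M$ is a compact manifold, then $H_k(\W_q(M))=H_k(M,\Z_2)$ for $k\ge q$.
\end{lemma}
\begin{proof}
By Thom's theorem and analytic approximation, every homology class has a representative in $F_0$. It remains to show that a null-homologous cycle $c\in F_pC_k(M)$ lies in $\partial F_{p+1}C_{k+1}(M)$.

Unoriented bordism is a free module over the bordism ring, on any classes lifting a homology basis \cite[\S17]{CF64}. Hence the diagonal of $M\times M$ is bordant to a disjoint union of product maps $V_i\times V_i'\to M\times M$. Let $(b_1,b_2):B\to M\times M$ be a bordism. By doubling, analytic approximation and Cartan's extension theorem, we may assume that $B=\{\varrho\ge0\}$ in a compact manifold on which $\varrho,b_1,b_2$ are analytic.

Moving $c$ by the isotopy $z\mapsto\mathbf r(z+s)$ changes it by the boundary of a prism. This prism is in $F_{p+1}$, since an interval is the image of a half-circle. By parametric transversality we may thus assume that $b_1$ and $b_1|_{\partial B}$ are transverse to the maps $g$ presenting $c$, and to a Whitney stratification adapted to this presentation. The fiber products of $b_1$ with the maps $g$, together with the inequality $\varrho>0$, show that $b_1^{-1}(c)\cap B$ lies in $F_{p+1}C_{k+1}$. Moreover
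$$\partial\,b_{2*}\big(b_1^{-1}(c)\cap B\big)=c+\sum_ib_{2*}(c_i\times V_i'),$$
where $c_i$ is the preimage of $c$ in $V_i$. The $i$th term vanishes if $\dim c_i>0$, because $b_2$ factors through $V_i'$. If $\dim c_i=0$, it is the image of $V_i'$ multiplied by the intersection number $V_i\cdot c=0$.
\end{proof}

If $W\to T$ is a resolution as above and $Z'$ is the preimage of $Z$, then $\W_q(W)/\W_q(Z')\simeq\W_q(T)/\W_q(Z)$ by Lemma \ref{lem:chains}. By induction on the dimension, $\W_q(T)$ has finite-dimensional homology. Let $\chi_q(T)$ be its Euler characteristic and set
$$\beta(T)=\sum_{q\ge0}(-1)^q\big(\chi_q(T)-\chi_{q+1}(T)\big)u^q.$$
Lemma \ref{lem:chains} gives $\beta(T_1\cup T_2)+\beta(T_1\cap T_2)=\beta(T_1)+\beta(T_2)$, so $\beta$ extends additively to constructible sets. On compact manifolds it is the Poincar\'e polynomial, and $\beta(T\setminus Z)=\beta(W\setminus Z')$.

By induction on the dimension, $\beta(A\times\R)=u\beta(A)$, and for $A\ne\varnothing$ the polynomial $\beta(A)$ has degree $\dim A$ and a positive leading coefficient. For the same reason $\beta$ agrees on algebraic sets with the virtual Poincar\'e polynomial of \cite{MP03,Fic05}.

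The next proof is a descent argument in the spirit of \cite{GS96}.

\begin{thm}\label{thm:beta}
If there is a bijection $A\to B$ between constructible sets whose graph is constructible, then $\beta(A)=\beta(B)$.
\end{thm}
\begin{proof}
We argue by induction on the dimension. Using the projections of the graph, we may assume that the bijection is the restriction of an analytic map. Adding to both sides the complement of $B$ in its closure, we may assume that $B$ is compact analytic. Cutting $A$ into locally closed pieces and taking their disjoint union, we may assume that $A=P\setminus Q$, where $Q\subset P$ are compact analytic sets mapping to $B$.

Set $B_0=B$. For $m\ge0$, let $A_m=B_m\times_BA$, let $T_m$ be its closure in $B_m\times_BP$ for the noetherian topology, and let $B_{m+1}=T_m\setminus A_m$. Then $B_{m+1}$ is a compact analytic subset of $Q^{m+1}$. The projection $A_m\to B_m$ is bijective, so the dimensions of the $B_m$ strictly decrease and the construction stops.

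By induction on $m$, deleting a coordinate other than the last maps $A_m$ to $A_{m-1}$, hence $T_m$ to $T_{m-1}$, and hence $B_{m+1}$ to $B_m$. Deleting the last coordinate maps $T_m$ to $B_m\subset T_{m-1}$. So $T_\bullet$ is semi-simplicial, augmented by $T_{-1}=B$.

For fixed $p$ and $k$, consider the associated complex
$$F_pC_k(T_m)=F_pC_k(A_m)\oplus F_pC_k(B_{m+1}),\qquad m\ge-1,\quad A_{-1}=\varnothing.$$
The component $F_pC_k(A_m)\to F_pC_k(B_m)$ of its differential is bijective by Lemma \ref{lem:chains}. Thus every cycle is homologous to a cycle whose second component vanishes, and such a cycle is zero. The complex is therefore exact, and
$$\sum_{m\ge0}(-1)^m\big(\beta(A_m)-\beta(B_m)\big)=\sum_{m\ge-1}(-1)^m\beta(T_m)=0.$$
The terms with $m\ge1$ on the left vanish by induction.
\end{proof}

\subsection{Motivic integral and the change of variables formula}
Let $(M,E)$ be a $d$-manifold germ in $\R^N$. The set $\L_n(M,E)\subset E\times\R^{Nn}$ of $n$-jets of arcs centered on $E$ is constructible. The truncations $\L_{n+1}\to\L_n$ are piecewise trivial with fiber $\R^d$. The set of arcs whose $n$-jet lies in a constructible set $B$ is given the measure $\beta(B)u^{-(n+1)d}$. For a coherent ideal $\I$ with nowhere dense zero set, we put
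$$\mu(M,\I)=\sum_{i\ge0}\mu(\ord\I=i)\,u^{-i}\in\Z[[u^{-1}]].$$
We write $a\preceq b$ if $b-a$ is zero or has a positive leading coefficient.

Let $\sigma:(M',E')\to(M,E)$ be generically one-to-one and let $\sigma_n$ be the induced map on $n$-jets. For $n\ge2e$, let $\Delta_{e,n}\subset\L_n(M',E')$ be defined by $\ord\J_\sigma=e$. We need the following form of the key lemma of Denef and Loeser \cite{DL99}, see also \cite{Cam16}.

\begin{lemma}\label{lem:slice}
The set $\Delta_{e,n}$ is a union of fibers of $\sigma_n$. There is a constructible subset $\Delta^0_{e,n}$ meeting each of these fibers exactly once, such that for every constructible $B$
$$\beta\big(\Delta_{e,n}\cap\sigma_n^{-1}(B)\big)=u^e\beta\big(\Delta^0_{e,n}\cap\sigma_n^{-1}(B)\big).$$
\end{lemma}
\begin{proof}
Regular points of $\sigma$ are alone in their fibers. So, by Lemma \ref{lem:hensel}, the fiber through $\eta\in\Delta_{e,n}$ consists of the jets $\eta+t^{n+1-e}\xi$, where $\xi$ is tangent to $M'$ along $\eta$ and $\mathrm d\sigma(\eta)\xi=0$, both modulo $t^e$. By the Smith normal form this is an affine space of dimension $e$.

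Partition $\Delta_{e,n}$ according to the first set of $e$ ambient coordinates which are coordinates on this affine space. The pieces are unions of fibers and are defined by conditions on minors. On each piece, define $\Delta^0_{e,n}$ by the vanishing of these $e$ coordinates. Cramer's rule gives a constructible bijection $\Delta^0_{e,n}\times\R^e\to\Delta_{e,n}$ over $\L_n(M,E)$.
\end{proof}

The images of the sets $\Delta_{e,n}$ are not known to be constructible. The next lemma is what replaces their constructibility.

\begin{lemma}\label{lem:rest}
Let $\sigma$ be onto and let $n\ge2e_0$. The complement $C$ of $\bigcup_{e\le e_0}\sigma_n(\Delta_{e,n})$ in $\L_n(M,E)$ is the bijective image of a constructible set under a projection.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of critical values of $\sigma$ and let $l>\dim\L_n(M,E)$. We regard a jet $a$ as a polynomial of degree at most $n$. For $v\in\R[t]^N$ of degree less than $l$, the arc
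$$\gamma_a(t)=\mathbf r\big(a(t)+t^{n+1}v(t)\big)$$
has $n$-jet $a$. Evaluation at $l$ distinct small non-zero times is a submersion to $M^l$ with respect to $v$. Hence, for fixed $a$, the $v$ for which a half of $\gamma_a$ lies in $\Sigma$ form a set of codimension at least $l$. The set of all such pairs $(a,v)$ is subanalytic, and its dimension is less than that of the space of $v$. We can therefore fix $v$ so that no half of any $\gamma_a$ lies in $\Sigma$.

By the preparation theorem for subanalytic functions \cite{LR97}, there are $m$ and $e_1$ such that every $\gamma_a(s^m)$ lifts to an arc with $\ord\J_\sigma\le e_1$. Let $n'=mn+2e_1$. The constructible set
$$\bigsqcup_{e\le e_1}\left\{(a,\eta)\in\L_n(M,E)\times\Delta^0_{e,n'},\ \sigma(\eta(s))\equiv\gamma_a(s^m)\bmod s^{n'+1}\right\}$$
projects bijectively onto $\L_n(M,E)$. We claim that $a\notin C$ if and only if $e\le me_0$ and $\eta$ is congruent modulo $s^{mn+1}$ to a polynomial in $s^m$. This condition on $(a,\eta)$ is constructible, so the lemma will follow.

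If $a\notin C$, then Lemma \ref{lem:hensel} lifts $\gamma_a$ to an arc $\eta_0$ with $\ord\J_\sigma\le e_0$, and $\eta(s)\equiv\eta_0(s^m)\bmod s^{n'+1-e}$. Conversely, suppose that $\eta(s)\equiv\eta_1(s^m)\bmod s^{mn+1}$ and $e\le me_0$. Then $\mathbf r\circ\eta_1$ is an arc with $\ord\J_\sigma=e/m\le e_0$ whose image has $n$-jet $a$.
\end{proof}

\begin{thm}\label{thm:CoV}
If $\sigma:(M',E')\to(M,E)$ is generically one-to-one, then
$$\mu(M',\J_\sigma\cdot\sigma^*\I)\preceq\mu(M,\I).$$
Equality holds if and only if the generic arcs centered on $E$ lift to $M'$.
\end{thm}
\begin{proof}
A component of $M$ missed by $\sigma$ contributes positively to the right-hand side, and its arcs do not lift. So we may assume that $\sigma$ is onto. Set
$$R_{i,e_0}=\mu(\ord\I=i)-\sum_{e\le e_0}\mu(\ord\sigma^*\I=i,\ \ord\J_\sigma=e)\,u^{-e}.$$
The difference of the two sides is $\sum_iu^{-i}\lim_{e_0\to\infty}R_{i,e_0}$.

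Take $n\ge\max(i,2e_0)$ and let $B\subset\L_n(M,E)$ be defined by $\ord\I=i$. Lemmas \ref{lem:slice} and \ref{lem:rest} and Theorem \ref{thm:beta} show that $u^{(n+1)d}R_{i,e_0}$ is the virtual Poincar\'e polynomial of a constructible set projecting bijectively onto $B\cap C$. Hence
$$R_{i,e_0}\succeq0,\qquad\deg R_{i,e_0}=\dim(B\cap C)-(n+1)d.$$
This proves the inequality.

Suppose that generic arcs lift. Then $C$ lies in the image of the set of jets with $\ord\J_\sigma>e_0$. In finitely many charts, $\J_\sigma$ is generated by a Weierstrass polynomial of degree at most $\nu$. Once the other coordinates of such a jet are fixed, the last one agrees beyond the order $e_0/\nu$ with one of the Puiseux roots. So these jets have codimension at least $e_0/\nu$, and $R_{i,e_0}\to0$.

Otherwise, some arc $\gamma$ avoiding the critical values and the zero set of $\I$ for $t\ne0$ does not lift. The lift of $\gamma(s^m)$ given by Lemma \ref{lem:odd} is then not a series in $s^m$. By Lemma \ref{lem:hensel} and uniqueness of lifts, the same holds for all arcs sharing a sufficiently long jet with $\gamma$. If $i$ is the order of $\I$ along $\gamma$, then $\deg R_{i,e_0}$ is bounded from below. The limit is thus positive.
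\end{proof}

\begin{defn}
A \emph{weight} on an admissible germ $X$ is the restriction $\omega:X\to\R^l$ of an analytic map, with nowhere dense zero set. If $\rho:M\to X$ is a model, we set
$$\mu(X,x;\omega)=\mu\big(M,\J_\rho\cdot(\omega\circ\rho)\big),$$
$$\mu(X,x)=\mu(X,x;1),\qquad\mu_2(X,x)=\mu\big(X\times X,(x,x);\,(a,b)\mapsto a-b\big).$$
\end{defn}

By Lemma \ref{lem:product}, Theorem \ref{thm:CoV} and the chain rule $\J_{\rho\circ\sigma}=\J_\sigma\cdot\sigma^*\J_\rho$, these series do not depend on the model. If $X$ is algebraic, the change of variables formula of \cite{CFKP} identifies $\mu(X,x)$ with the measure of $\L(X,x)$ defined there.

\section{Resolution diagram of an arc-analytic map}\label{sec:diagram}
This section proves the following theorem. For semialgebraic maps it follows from \cite{BM90}, so a reader interested only in that case may go on to Section \ref{sec:IFT}.

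\begin{thm}\label{thm:diagram}
Let $h:(M,E)\to\R^l$ be continuous, subanalytic and arc-analytic. There is a surjective generically one-to-one map $\sigma:(M',E')\to(M,E)$ such that $h\circ\sigma$ is analytic and generic arcs lift to $M'$.
\end{thm}

Write $E=\{\varphi=0\}$ with $\varphi\ge0$ analytic. Replacing $M$ by $\{(p,y),\ y^2=\varepsilon-\varphi(p)\}$, we may assume that $M$ is compact. Let $V\subset\R^n$ be the graph of $h$ and let $d=\dim M$.

We call a closed subanalytic set $Z$ of dimension $d$ \emph{complete} if the following holds. For every analytic map $g$ of generic rank $d$ from a connected manifold $W$ to the ambient space, $g(W)\subset Z$ as soon as $g^{-1}(Z)$ has an interior point. The graph $V$ is complete, because an arc-analytic function which vanishes on an open subset of $W$ is zero.

\subsection{Subanalytic sets over fields of Hahn series}
Let $K_0=\R$ and $K_i=K_{i-1}((\epsilon_i^{\R}))$. Thus $K_i$ is the field of real Hahn series with exponents in $\Gamma=\R^i$, ordered lexicographically. We write $v$ for the valuation with residue field $\R$. We use two results of \cite{DMM94}. The field $K_i$ is an elementary extension of the structure $\R_{\rm an}$. An elementary extension generated by $d$ elements has a value group of rational rank at most $d$, and embeds in the Hahn field of that group.

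A point of a $d$-dimensional set is \emph{generic} over some parameters if it lies in no set of smaller dimension definable over them. Points generic over finitely many parameters are dense in $K_i^d$ for $i\ge1$: add small elements whose valuations are independent.

Let $K=K_i$ with $i\ge1$. Products and quotients of tuples are taken coordinatewise. A series $S=\sum s_\alpha\delta^\alpha\in K[[\delta]]$ is \emph{summable at} $\delta^0\in K_{>0}^d$ if the family $(s_\alpha(\delta^0)^\alpha)$ is summable in the sense of Hahn series. Equivalently, $S(\delta^0\zeta)\in\R[\zeta]((\Gamma))$. Then $S$ defines a continuous function of those $\delta$ for which $\delta/\delta^0$ is finite. By \cite[Theorem 3.4.3 and Example 3.3(6)]{CL11}, $K$ remains o-minimal when we add to the subanalytic sets the restrictions to $[-1,1]^d$ of all elements of $\R[\zeta]((\Gamma))$. This larger structure is used only in Lemma \ref{lem:continuation}.

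We call $S$ \emph{analytic} if $S=c\,G(p,\delta/\delta^1)$, where $G$ is a convergent real series, $p$ is a tuple of infinitesimals of $K$, $c\in K$ and $\delta^1\in K^d_{>0}$. Its \emph{domain} consists of the $\delta$ with $\delta/\delta^1$ infinitesimal. Analytic series form a ring which is stable under derivation and composition and satisfies the inverse function theorem. Indeed, after shrinking $\delta^1$ these are the usual statements with analytic parameters.

A \emph{monomial} over $K$ is an expression $c\delta^\alpha$ with $c\in K_{>0}$ and $\alpha\in\Q^d$. Consider finitely many non-constant monomials, called \emph{walls}. A \emph{chamber} is a non-empty set of positive tuples, in extensions of $K$, obtained by prescribing that each wall is infinitesimal or that it is infinite.

\begin{lemma}\label{lem:chambers}
Let $K=K_i$ with $i\ge0$. Let $Z\subset K^d\times[-C,C]^n$, with $C\in\R$, be definable of dimension at most $d$. There are walls such that each chamber $\Omega$ has the following property. There are finitely many maps $H=G(m_1,\ldots,m_l)$, where $G$ is a tuple of convergent real series and the $m_j$ are monomials which are infinitesimal on $\Omega$, such that for $\delta\in\Omega$ every point of the fiber $Z_\delta$ is one of the $H(\delta)$.
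\end{lemma}
\begin{proof}
Call a positive tuple $\delta$ \emph{independent} if its valuations are $\Q$-independent modulo $v(K)$. We claim that each non-zero element definable over $K$ and an independent $\delta$ has the form $\pm m_0(1+G(m_1,\ldots,m_l))$, where $G(0)=0$ and $m_1,\ldots,m_l$ are infinitesimal at $\delta$.

By the preparation theorem \cite{LR97}, such an element equals $a|\delta_d-\theta|^qU(\psi)$. Here $U$ is an analytic unit on a compact box, $\psi_j=a_j|\delta_d-\theta|^{q_j}$, the exponents are rational, and $a,a_j,\theta$ are definable over $K,\delta_1,\ldots,\delta_{d-1}$. By induction, the latter elements are zero or of the required form. In particular $v(\theta)\ne v(\delta_d)$, so $|\delta_d-\theta|$ has this form too. A finite monomial is infinitesimal or constant, and expanding $U$ proves the claim.

Thus the finite set $Z_\delta$ consists of points $H(\delta)$. The same induction shows that the type of $\delta$ over $K$ is determined by the set of monomials which are infinitesimal at $\delta$, since this set determines the cut of $\delta_d$. By compactness, finitely many conditions ``$m$ is infinitesimal'' already imply our description of $Z_\delta$.

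The space of independent types is compact, so it is covered by finitely many such systems of conditions. Take as walls all the non-constant monomials which occur. Every chamber contains an independent tuple: multiply the coordinates of one of its points by new elements with sufficiently small independent valuations. Hence every chamber satisfies one of the systems.
\end{proof}

Collecting terms, we expand each $H$ as $\sum h_\alpha\delta^\alpha$ with $h_\alpha\in K$ and $\alpha\in\Q^d$.

\begin{lemma}\label{lem:analytic}
Let $\Omega$ be a chamber as above.
\begin{enumerate}
\item Suppose that $h_\alpha=0$ for $\alpha\notin\N^d$. Then for each $\delta^1\in\Omega\cap K^d$ the series $\sum h_\alpha\delta^\alpha$ is summable at $\delta^1$ and has the form $G'(p,\delta/\delta^1)$. If $K=\R$, it is convergent.
\item Let $S$ be a tuple of power series over some $K_j\supset K$, summable at $\delta^0\in\Omega$. If $S(\delta^0\zeta)\in Z_{\delta^0\zeta}$ for all $\zeta\in\R_{>0}^d$, then $S$ is the expansion of one of the maps $H$.
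\end{enumerate}
\end{lemma}
\begin{proof}
Write $G=\sum g_\nu P^\nu$ and let $\alpha(\nu)$ be the exponent of the monomial $m^\nu$. For 1, take $p=m(\delta^1)$ and $G'(P,\zeta)=\sum g_\nu P^\nu\zeta^{\alpha(\nu)}$, summed over the $\nu$ with $\alpha(\nu)\in\N^d$. If $K=\R$, the exponents of the $m_j$ lie in an open half-space. So $|\nu|=O(|\alpha(\nu)|)$ and the $h_\alpha$ grow at most exponentially.

For 2, both $S(\delta^0\zeta)$ and $H(\delta^0\zeta)$ are Hahn series whose coefficients are Laurent polynomials in fixed roots of $\zeta$. For some $H$ they agree on a Zariski dense set, so they coincide.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $Z$ be a complete real subanalytic set and let $\psi$ be a tuple of analytic series over $K$. Let $s^*$ be a point of their domain which is generic over their parameters. If $\psi(s^*)$ is a point of $Z$ generic over $\R$, then $\psi$ maps its domain into $Z$.
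\end{lemma}
\begin{proof}
Let $P$ be a real analytic cell of minimal dimension containing the parameters $(c,p,\delta^1)$, on which $p$ is small. The formula for $\psi$ defines an analytic map $g$ on $P\times(-\varepsilon,\varepsilon)^l$. It sends a generic point of this connected manifold to a generic point of $Z$. Hence $g^{-1}(Z)$ has an interior point and $g$ has generic rank $d$. So the image of $g$ lies in $Z$.
\end{proof}

\subsection{Local uniformization by derivatives}
After a linear change of the coordinates $z$, the functions $z_1,\ldots,z_d$ are local coordinates on a dense open subanalytic submanifold $V^\circ\subset V$. Let $\mathcal R$ be the algebra of functions on $V^\circ$ generated by $z_1,\ldots,z_n$ and all their partial derivatives. If $g:W\to V$ is analytic of generic rank $d$, then the elements of $\mathcal R$ pull back to meromorphic functions on $W$, by the chain rule and Cramer's rule. Compare \cite{KP12}, where derivatives of arc-analytic functions are studied along arcs.

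Fix a point $a$ of $V$, generic over $\R$, in an elementary extension. We embed the structure generated by $a$ in $K_{d+1}$ so that its value group meets $v(K_1)$ only in $0$. Let $\mathcal K$ be the field of germs at $a$ of real subanalytic functions on $V$ which are algebraic over $\mathcal R$. It is stable under derivation with respect to any coordinate system $w\in\mathcal K^d$.

For such a system, choose polynomials $Q_j$ over $\mathcal R$ which vanish at $w_j$ and whose leading coefficients are non-zero at $a$. Let $V_w$ be the closure of the set of $(\xi,z)\in\R^d\times V^\circ$ at which these leading coefficients are non-zero and $Q_j(z,\xi_j)=0$ for all $j$. It has dimension $d$ and contains the graph of $w$ near $a$. It is complete, because $V$ is complete and meromorphic identities persist on a connected manifold.

\begin{defn}
A \emph{chart over $K_i$} consists of a coordinate system $w\in\mathcal K^d$, a point $b\in K_i^d$ and an $n$-tuple $S$ of analytic series over $K_i$, such that $|w(a)-b|$ is smaller than every positive element of $K_i$ and
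$$z=S(w(z)-b)\quad\text{for $z\in V(K_{d+1})$ near $a$.}$$
\end{defn}

There is a chart over $K_{d+1}$. Indeed, by the uniformization theorem \cite{BM88}, $a=G(p)$ for an analytic germ $G:(\R^d,0)\to V$ and an infinitesimal $p$. By Sard's theorem $(G_1,\ldots,G_d)$ has a non-zero Jacobian determinant at $p$, and we invert it. Our aim is to descend to a chart over $\R$.

\begin{lemma}\label{lem:continuation}
Let $(w,b,S)$ be a chart over $K=K_i$, $i\ge1$, and let $S$ be summable at $\delta^0$. Then $(b+\delta,S(\delta))\in V_w$ whenever $\delta/\delta^0$ is finite.
\end{lemma}
\begin{proof}
For small $\delta$ this follows from Lemma \ref{lem:transfer}, applied at a generic point near $w(a)-b$. In general, by continuity, we may assume that $\delta$ is generic over $b$.

The set of $\eta\in[0,1]$ with $(b+\eta\delta,S(\eta\delta))\in V_w$ is closed, and definable in the larger o-minimal structure. Let $[0,\eta_0]$ be its first component, so that $\eta_0>0$, and suppose that $\eta_0<1$. For $\eta$ generic over all the parameters, $b+\eta\delta$ is generic over $\R$. In particular the fiber of $V_w$ over $b+\eta\delta$ is finite for all but finitely many $\eta$.

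By Lemma \ref{lem:analytic} in one variable, the series $S((\eta_0-\theta)\delta)\in K[[\theta]]^n$ is analytic. Lemma \ref{lem:transfer}, applied at a small generic $\theta>0$, shows that its graph remains in $V_w$ for small $\theta<0$. This contradicts the choice of $\eta_0$.
\end{proof}

We now fix $K=K_i$ and $L=K_{i-1}$ with $i\ge2$. Let $\|\cdot\|$ be the real-valued $\epsilon_i$-adic norm on $K$, which is trivial on $L$. The next lemma is the main step. It shows that some derivative detects the radius of convergence.

\begin{lemma}\label{lem:wide}
If there is a chart over $K$, then there is one whose series is summable at a point $\delta^0$ with $\|\delta^0_j\|\ge\|b_j\|$ for all $j$.
\end{lemma}
\begin{proof}
We fix $j$. We shall obtain the $j$th inequality by changing $w_j$, while keeping $w_l$ and $\|\delta^0_l\|$ for $l\ne j$.

Apply Lemma \ref{lem:chambers} to $V_w$ translated by $-b$. By Lemmas \ref{lem:analytic} and \ref{lem:continuation}, summability at one point of a chamber implies summability at each of its points $\delta^1\in K^d$, together with a representation $S=G(p,\delta/\delta^1)$. In this representation all the $s_\alpha(\delta^1)^\alpha$ are finite. Since $S$ depends on $\delta_j$, summability stops at a wall when we increase $\delta_j$ alone.

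Given the norms of the other coordinates, the norm of $\delta_j$ on a wall takes only finitely many values. As $v(L)\ne0$, this norm is also attained just before the wall. We may therefore choose $\delta^0$ in a chamber so that $\|\delta^0_j\|$ is maximal, among the points of summability which lie in chambers and have the given other norms. Write
$$S(\delta^0\zeta)=G(p,\zeta)=\sum g_\alpha(p)\zeta^\alpha,\qquad n_k=\max_{\alpha_j=k}\|g_\alpha(p)\|.$$

The numbers $\|g(p)\|$, for $g$ a convergent series, take only finitely many values above any positive bound. Indeed, $g\mapsto\|g(p)\|$ is a multiplicative seminorm bounded by $1$ on a noetherian ring. Localize at the prime ideal $\mathfrak p$ where it is less than $1$. The elements of a high power of $\mathfrak p$ are below the bound, and the quotient by this power has finite length.

The sequence $n_k$ does not tend to $0$. Otherwise $S$ would remain summable after multiplying $\delta^0_j$ by any positive element of $L$, and we would cross the last wall. So there are $\bar n>0$ and $k_0$ such that $n_k\le\bar n$ for $k\ge k_0$, with equality for some $k>k_0$. Choose $\alpha$ with $\alpha_j>k_0$ and a component $z_l$ of $S$ whose coefficient of $\zeta^\alpha$ has norm $\bar n$. With $e_j$ the $j$th basis vector, set
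$$\phi=\partial_w^{\alpha-e_j}z_l\in\mathcal K.$$
The series of $\phi$ in $\zeta$ is summable at $1$, and the coefficient $\kappa$ of $\zeta_j$ has the largest norm among its coefficients. In particular its constant term $b_j'$ satisfies $\|b_j'\|\le\|\kappa\|$. Replacing $w_j$ by $\phi$ and $b_j$ by $b_j'$ gives a new chart, by the inverse function theorem.

The coefficients of $\Psi=(\phi-b_j')/\kappa$ are summable and have norm at most $1$. So they are bounded by some $C\in L$, $C\ge1$. Choose $\lambda\in L_{>0}$ with $C\lambda$ infinitesimal, and put $\zeta_j=\lambda\zeta_j'$ and $\zeta_l=\lambda^2\zeta_l'$ for $l\ne j$. Then $\Psi/\lambda=\zeta_j'+R$, where $R\in\R[\zeta']((\Gamma))$ has positive support. The substitution $\zeta_j'\mapsto\zeta_j'+R$ is an automorphism of $\R[\zeta']((\Gamma))$, since the Lagrange inversion series is summable. Hence the new chart is summable at the point with coordinates $\lambda|\kappa|$ and $\lambda^2\delta^0_l$, $l\ne j$. As $\|\lambda\|=1$, this point has the required norms.
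\end{proof}

\begin{lemma}\label{lem:descent}
If there is a chart over $K$, then there is a chart over $L$.
\end{lemma}
\begin{proof}
Take the chart of Lemma \ref{lem:wide}. After reordering and changing signs, $b_1,\ldots,b_r$ are positive and their norms form a maximal multiplicatively independent family among the non-zero $\|b_j\|$. Put $x=(w_1,\ldots,w_r)$ and $x^0=(b_1,\ldots,b_r)$. Shrink the first $r$ coordinates $\delta^0_x$ of $\delta^0$ so that $\|\delta^0_j\|<\|b_j\|$ for $j\le r$.

If $r\ge1$, choose for each $j>r$ a rational exponent $\beta_j$ with $\|b_j\|\le\|(x^0)^{\beta_j}\|\le\|\delta^0_j\|$, and replace $w_j$ by $y_j=w_j/x^{\beta_j}$. In the rescaled variables this is again a substitution $\zeta_j\mapsto\zeta_j+R$ with $R$ of positive support, so it preserves summability. If $r=0$, put $y=w$.

In both cases the center of the chart is $(x^0,c+\tau^1)$, where $c_j\in L$ and $\|\tau^1_j\|<1$. The series $S$ is summable at a point $(\delta^0_x,\tau^0)$ with $\|\tau^0_j\|>\|\tau^1_j\|$. If $r\ge1$, we take $\|\tau^0_j\|=1$.

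Apply Lemma \ref{lem:chambers} \emph{over $L$} to $V_{(x,y)}$, in the variables $x$ and $\tau=y-c$. The norms of $x^0$ are independent. So, after shrinking $\tau^0$ by elements of $L$, the point $(x^0,\tau^0)$ lies in a chamber $\Omega$. By Lemma \ref{lem:continuation} and the Zariski density argument of Lemma \ref{lem:analytic}, one of the maps $H=G(m_1,\ldots,m_l)=\sum h_{\alpha\beta}x^\alpha\tau^\beta$ satisfies
\begin{equation}\label{eq:SH}
S(\delta^0_x\xi,\ \tau^0\zeta-\tau^1)=H(x^0+\delta^0_x\xi,\ \tau^0\zeta).
\end{equation}
This is an identity of Hahn series whose coefficients are polynomials in $\xi$ and Laurent polynomials in roots of $\zeta$. The left-hand side involves only natural powers of $\zeta$. Setting $\xi=0$ gives $\sum_\alpha h_{\alpha\beta}(x^0)^\alpha=0$ for $\beta\notin\N^{d-r}$. Since $h_{\alpha\beta}\in L^n$, the non-zero terms of this sum would have distinct norms. So all these $h_{\alpha\beta}$ vanish.

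Let $\alpha_k$ be the exponent of $x$ in $m_k$. If $\alpha_k\ne0$, then $\|(x^0)^{\alpha_k}\|<1$, because $m_k(x^0,\tau^0)$ is infinitesimal and $\|\tau^0_j\|=1$. Finitely many rational vectors of an open half-space lie in the monoid generated by a rational basis contained in it. We thus find new coordinates $s_j=x^{\gamma_j}\in\mathcal K$, $j\le r$, with $\|(x^0)^{\gamma_j}\|<1$, such that every $x^{\alpha_k}$ is a monomial in $s$ with natural exponents.

Now $H$ is a power series in $(s,\tau)$. The chamber $\Omega$ has a point over $L$, because $v(L)$ is a non-trivial divisible group. By Lemma \ref{lem:analytic}, $H$ is analytic over $L$. Substituting infinitesimal values for $\xi$ and $\zeta$ in \eqref{eq:SH} gives $z=H(s,y-c)$ near $a$. Hence $((s,y),(0,c),H)$ is a chart over $L$.
\end{proof}

\begin{prop}\label{prop:LU}
There are coordinates $w\in\mathcal K^d$, a point $b\in\R^d$ and a tuple $S$ of convergent real series such that $w(a)-b$ is infinitesimal and $a=S(w(a)-b)$.
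\end{prop}
\begin{proof}
Lemma \ref{lem:descent} gives a chart over $K_1$. By our choice of embedding, $w(a)$ is finite, and its distance to its standard part is smaller than every positive element of $K_1$. So $b$ is real. Apply Lemma \ref{lem:chambers} over $\R$ to $V_w$ translated by $-b$. Lemmas \ref{lem:continuation} and \ref{lem:analytic} show that $S$ is real and convergent.
\end{proof}

\subsection{Construction of the diagram}
\begin{proof}[Proof of Theorem \ref{thm:diagram}]
Since $a$ is generic, the identity $z=S(w(z)-b)$ holds on an open real subanalytic set $U\subset V^\circ$ containing $a$. We may assume that $w(U)$ is relatively compact in a complex ball $B$ on which $S(w-b)$ converges, and that the relations $Q_j(z,w_j)=0$ hold on $U$ with non-zero leading coefficients. By compactness of the space of generic types, finitely many such sets $U$ cover a dense subset of $V$.

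The coefficients of each of the polynomials $Q_j$ which occur define a map from a dense open subset of $V^\circ$ to a projective space. On a component of $V^\circ$ where they all vanish identically, we give this map a fixed constant value. Let $\Phi$ be the product of all these maps, and let $V'$ be the closure of its graph. It is compact and of pure dimension $d$. It is complete, for the same reason as $V_w$.

We claim that each germ of $V'$ lies in a complex analytic germ of dimension $d$. For each $U$, the map $w\mapsto(S,\Phi\circ S)(w-b)$ is meromorphic on $B$. The closure of its graph is an analytic set of dimension $d$. On this set, $w_j$ is a root of a non-zero polynomial whose coefficients are recorded by $\Phi$. So the projection which forgets $w$ has finite fibers, and it sends germs to analytic germs of dimension $d$. As $w(U)$ is relatively compact in $B$, finitely many of these images cover a given germ of $V'$. This proves the claim.

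For $q\in V'$, let $Z_q$ be the smallest complex analytic germ containing $(V',q)$. Let $\widetilde Z_q$ be the canonical resolution of its normalization \cite{BM97,Wlo09}. This construction commutes with local isomorphisms and with complex conjugation. Let $M'_q$ be the closure of the preimage of $V'\cap\operatorname{Reg}Z_q$ in the real locus of $\widetilde Z_q$. By completeness of $V'$, it is a union of components of that locus, hence a manifold.

For $q'$ near $q$, the germ $Z_{q'}$ is a union of irreducible components of $(Z_q,q')$. Normalization separates these components, so $M'_q$ and $M'_{q'}$ are canonically isomorphic over a neighborhood of $q'$. They glue to a compact manifold $M'$ over $V'$, to which the generic arcs of $V'$ lift. The induced map $\sigma:M'\to M$ is onto and generically one-to-one, and $h\circ\sigma$ is analytic.

It remains to lift a generic arc $\gamma$ of $M$ to $V'$. By Lemma \ref{lem:odd}, $\gamma(s^m)$ lifts to $M'$ for some odd $m$. Work in a chart of $M$ and take $k$ large. By Lemma \ref{lem:hensel}, $h(\gamma(s^m)+s^{mk}v)$ is analytic in $(s,v)$. For each $v$ it is a series in $s^m$, since $h$ is arc-analytic. Hence $h(\gamma(t)+t^kv)$ is analytic in $(t,v)$. Differentiating with respect to $v$, we see that all elements of $\mathcal R$ are meromorphic along $\gamma$. So $\Phi$ extends analytically along $\gamma$.
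\end{proof}

\section{An inverse mapping theorem for arc-analytic maps}\label{sec:IFT}
For a subanalytic map $f$ between sets of pure dimension $d$, we denote by $\jac f$ the absolute value of the determinant of its differential in orthonormal bases. It is defined on a dense open subanalytic set, and inequalities involving it are understood on such a set.

\begin{thm}\label{thm:IFT}
Let $(X,x)$ and $(Y,y)$ be admissible germs of dimension $d$, with weights $\omega_X$ and $\omega_Y$. Let $f:(X,x)\to(Y,y)$ be continuous, subanalytic and generically arc-analytic. Assume that $f^{-1}(y)=\{x\}$, that $f$ is injective on a dense open subanalytic set, and that
$$|\omega_Y\circ f|\cdot\jac f\ge c\,|\omega_X|$$
for some $c>0$. Then $\mu(X,x;\omega_X)\preceq\mu(Y,y;\omega_Y)$. Equality holds if and only if
\begin{enumerate}
\item[(a)] $|\omega_Y\circ f|\cdot\jac f\le C|\omega_X|$ for some $C$, and
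\item[(b)] the generic arcs of $Y$ centered at $y$ are images of arcs of $X$.
\end{enumerate}
If $f$ is injective, then \textup{(b)} means that $f$ is a homeomorphism germ with generically arc-analytic inverse.
\end{thm}
\begin{proof}
Let $\rho_Y:(M_Y,E_Y)\to(Y,y)$ be a model. By Lemma \ref{lem:open}, $f$ is arc-analytic on a model of $X$. Theorem \ref{thm:diagram} and Lemma \ref{lem:product} give a model $\rho:(M,E)\to(X,x)$ and an analytic map $\sigma:(M,E)\to(M_Y,E_Y)$ with $f\circ\rho=\rho_Y\circ\sigma$. By the assumptions on $f$, the map $\sigma$ is generically one-to-one. Set
$$\I_X=\J_\rho\cdot(\omega_X\circ\rho),\qquad\I_Y=\J_{f\circ\rho}\cdot(\omega_Y\circ f\circ\rho).$$
Write $|\I|$ for the norm of a system of generators of $\I$. By the chain rule and continuity, the lower bound says that $|\I_X|=O(|\I_Y|)$ near $E$. So $\ord\I_Y\le\ord\I_X$ on every arc, and summation by parts gives
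$$\mu(M,\I_Y)-\mu(M,\I_X)=(1-u^{-1})\sum_{n\ge0}\mu(\ord\I_Y\le n<\ord\I_X)\,u^{-n}\succeq0.$$
This difference vanishes if and only if the two orders agree on all arcs centered on $E$. By the curve selection lemma, this is equivalent to (a).

On the other hand, Theorem \ref{thm:CoV} gives $\mu(M,\I_Y)\preceq\mu(Y,y;\omega_Y)$. Equality holds if and only if the generic arcs centered on $E_Y$ lift by $\sigma$. As $\rho$ and $\rho_Y$ are models, this is equivalent to (b). Since $\mu(M,\I_X)=\mu(X,x;\omega_X)$, the first two assertions follow.

Finally, let $f$ be injective and assume (b). Then $\sigma$ meets every component of $M_Y$, so it is onto, and $f$ is a homeomorphism germ. By Lemma \ref{lem:open}, $f^{-1}\circ\rho_Y$ is arc-analytic near $E_Y$. Hence $f^{-1}$ is generically arc-analytic. The converse is clear.
\end{proof}

With $\omega_X=\omega_Y=1$ we obtain assertion 1 of the introduction.

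\section{Inverse mapping theorems for Lipschitz maps}
\subsection{Inner and outer distances}
In this subsection $f:(X,x)\to(Y,y)$ is a continuous, subanalytic and generically arc-analytic map between admissible germs of the same dimension.

\begin{thm}\label{thm:inner}
Suppose that $f$ is a homeomorphism and that $f^{-1}$ is inner Lipschitz. Then $\mu(X,x)\preceq\mu(Y,y)$. Equality holds if and only if $f$ is inner Lipschitz and $f^{-1}$ is generically arc-analytic.
\end{thm}
\begin{proof}
A continuous subanalytic map is inner Lipschitz if and only if its differential is bounded on a dense open subanalytic set. This is proved in \cite[Section 5.1]{CFKP} from the decomposition theorem of \cite{KO97}, which holds for subanalytic sets. By assumption, the singular values of the differential of $f$ are bounded from below. So they are bounded from above if and only if their product $\jac f$ is. We conclude by Theorem \ref{thm:IFT}.
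\end{proof}

\begin{thm}\label{thm:outer}
Suppose that $f$ is expanding. Then $\mu_2(X,x)\preceq\mu_2(Y,y)$. Equality holds if and only if $f$ is an outer bi-Lipschitz homeomorphism and $f^{-1}$ is generically arc-analytic.
\end{thm}
\begin{proof}
Since $f$ is expanding, $\jac f$ is bounded from below. So Theorem \ref{thm:IFT} applies to $f\times f$, with the weight $a-b$ on both sides. Condition (a) reads
$$|f(a)-f(b)|\cdot\jac f(a)\cdot\jac f(b)\le C|a-b|.$$
By continuity it implies that $f$ is Lipschitz, and it holds if $f$ is Lipschitz. Condition (b) says that $f\times f$ is a homeomorphism whose inverse is arc-analytic on a product model. This is equivalent to the same property for $f$.
\end{proof}

\subsection{Arbitrary analytic germs}
\begin{thm}\label{thm:self}
Let $(X,x)$ and $(Y,y)$ be arbitrary real analytic germs. Let $f:(X,x)\to(Y,y)$ be expanding, continuous, subanalytic and arc-analytic. Suppose that there is a map $(Y,y)\to(X,x)$ with the same properties, as is the case if $(X,x)=(Y,y)$. Then $f$ is an outer bi-Lipschitz homeomorphism and $f^{-1}$ is arc-analytic.
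\end{thm}
\begin{proof}
Let $g$ be the second map, and suppose that the theorem holds for $g\circ f$. Then $f$ is onto because $g$ is injective, $f$ is Lipschitz because $g$ is expanding, and $f^{-1}=(g\circ f)^{-1}\circ g$. So we may assume that $(X,x)=(Y,y)$.

By resolution of singularities there are analytic germs $X=V_d\supset\cdots\supset V_0=\{x\}$ with $\dim V_k\le k$, and proper maps $\rho_k:(M_k,E_k)\to(V_k,x)$, with the following properties. The germ $M_k$ is a $k$-manifold, possibly empty. The map $\rho_k$ is an isomorphism from a dense open set onto $V_k\setminus V_{k-1}$. Every arc of $V_k$ not contained in $V_{k-1}$ lifts to $M_k$. The map $f$ need not preserve the $V_k$, so we select invariant parts of them.

Give the space $\L$ of arcs of $X$ centered at $x$ the $t$-adic topology. The map $f$ acts injectively on $\L$. We construct open subsets $\mathcal B_k\subset\L$, consisting of arcs of $V_k$, with $f(\mathcal B_k)\subset\mathcal B_k$. We start with $\mathcal B_d=\L$.

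Given $\mathcal B_k$ with $k\ge1$, let $N_k$ be the union of the components of $(M_k,E_k)$ which carry a lift of an arc of $\mathcal B_k$. Let $X_k=\rho_k(N_k)$, which is admissible or empty. Let $\mathcal A_k$ be the closure in $\L$ of the set of images of arcs of $N_k$ centered on $E_k$. The arcs of $\mathcal A_k$ lie in $X_k$, since their distance to $X_k$ is subanalytic and flat.

We claim that $f(X_k)\subset X_k$. Let $N$ be a component of $N_k$ and let $h=f\circ\rho_k|_N$. The set $D=h^{-1}(V_{k-1})$ is nowhere dense, because $h$ is generically injective. Let $\gamma$ be an arc of $N$ with $\rho_k\circ\gamma\in\mathcal B_k$. For $n$ large and almost every $v$, the arc $h(\gamma(t)+t^nv)$ belongs to $\mathcal B_k$ and is not contained in $V_{k-1}$. So it lifts to $N_k$. It follows that the closed subanalytic set $h^{-1}(X_k)$ has interior points arbitrarily near $E_k$.

If this set were not all of $N$, then some arc avoiding $D$ for $t\ne0$ would have exactly one half in it. Its image by $h$ would be an arc of $V_k$, not contained in $V_{k-1}$, with exactly one half in $X_k$. This is impossible, since its lift stays in one component of $M_k$. The claim is proved.

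Theorem \ref{thm:IFT} applies to $f:X_k\to X_k$, and equality holds trivially. So this map is a homeomorphism with generically arc-analytic inverse. An arc $\eta\in\mathcal A_k$ is a limit of generic arcs $f\circ\gamma_i$ with $\gamma_i\in\mathcal A_k$. As $f^{-1}$ is Lipschitz, the subanalytic curve $f^{-1}\circ\eta$ agrees with $\gamma_i$ to an order tending to infinity. It is therefore analytic and belongs to $\mathcal A_k$. Thus $\mathcal A_k\subset f(\mathcal A_k)$.

By injectivity, the open set $\mathcal B_{k-1}=\mathcal B_k\setminus\mathcal A_k$ is mapped into itself. It consists of arcs of $V_{k-1}$, by the definition of $N_k$. This completes the construction.

Every non-constant arc of $\L$ now lies in some $\mathcal A_k$. Hence $f(\L)=\L$, and $X=\{x\}\cup\bigcup X_k$ by the curve selection lemma. In particular $f$ is onto. Apply Theorem \ref{thm:IFT} to the self-map $f\times f$ of $X_k\times X_l$, with the weight $a-b$. As in Theorem \ref{thm:outer}, we get $|f(a)-f(b)|\le C|a-b|$ for $a\in X_k$ and $b\in X_l$. So $f$ is bi-Lipschitz.

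Finally, each $f^{-1}\circ\rho_k$ is analytic on all arcs centered on $E_k$, hence arc-analytic near $E_k$ by Lemma \ref{lem:open}. Every non-constant arc of $X$ near $x$ lifts to some $M_k$. So $f^{-1}$ is arc-analytic.
\end{proof}

\subsection{The role of the assumptions}\label{sec:examples}
\begin{rem}\label{rem:curves}
In Theorem \ref{thm:outer}, $\mu_2$ cannot be replaced by $\mu$. Let $X=\{y(y-x^2)=0\}$ and $Y=\{y(y-x)=0\}$, and define $f(x,0)=(x,0)$ and $f(x,x^2)=(x,x)$. Both germs have measure $2u^{-1}$. The map $f$ is an expanding arc-analytic homeomorphism, but it is not outer Lipschitz.
\end{rem}

\begin{rem}
Generic injectivity cannot be dropped from Theorem \ref{thm:IFT}. Write $z=x+iy$ and let
$$f(z)=z\,\frac{x^3+iy}{x^3-iy},\qquad f(0)=0.$$
This map is continuous and rational, hence arc-analytic, and $|f(z)|=|z|$. In polar coordinates one finds
$$\jac f=1+2\,\frac{x^4+3x^2y^2}{x^6+y^2},$$
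which is at least $1$ and is unbounded on $y=0$.
\end{rem}

\begin{prop}
There is an expanding arc-analytic homeomorphism of $(\R^2,0)$ which is not Lipschitz. Thus subanalyticity cannot be dropped from our theorems.
\end{prop}
\begin{proof}
Choose smooth functions $\chi,\psi$ with compact support in $(-1,1)$, such that $0\le\chi\le\chi(0)=1$ and $\psi'\le\psi'(0)=1$. The diffeomorphisms
$$(x,y)\mapsto\big(x,\ y-(1-1/j)\chi(x)\psi(y)\big)$$
are uniformly Lipschitz, and their inverses have Jacobian determinant $j$ at one point. Place a rescaled copy of the $j$th inverse in the square of side $e^{-2j}$ centered at $(1/j,e^{-j})$, and extend by the identity. We obtain an expanding homeomorphism $f_0=(x,y+h_0)$ with unbounded Jacobian determinant.

Blow up the origin, and then repeatedly the point $p_j$ where the strict transform of $\{y=0\}$ meets the exceptional divisor. Let $M$ be the increasing union of the resulting surfaces with the points $p_j$ removed. Every arc not contained in $\{y=0\}$ lifts to $M$, and so do the vector fields $x\partial_x$ and $y\partial_y$. The squares form a locally finite family in $M$, so $k_0=h_0/(xy)$ is smooth on $M$.

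By Whitney's approximation theorem there is an analytic function $k$ on $M$ such that $k-k_0$ and its derivatives along these two vector fields are bounded by $1$. Set $f=(x,y+xyk)$. This map is continuous, and it is the identity on $\{y=0\}$, so it is arc-analytic. The differential of $f-f_0$ tends to $0$ at the origin. Hence $f$ is expanding near $0$, its Jacobian determinant is unbounded, and it is a homeomorphism by invariance of domain.
\end{proof}

\end{document}
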